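\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Thullen theorem for domain algebras]{A Thullen theorem for noncommutative domain algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

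\begin{abstract}
We find the form of an arbitrary algebra isomorphism between two of Popescu's noncommutative domain algebras. Up to linear maps and a conjugation, it is a weighted M\"obius substitution in one variable. For isometric isomorphisms the conjugation is absent, and we list all the symbols for which a nonlinear one exists.
\end{abstract}

\maketitle

\section{Introduction}

Popescu \cite{Po1} associates to each positive regular free power series $f$, called a symbol, an algebra $\A_f$ generated by weighted shifts on the full Fock space. The main theorem of Arias and Latr\'emoli\`ere \cite[Theorem 3.18]{AL1} says that an isomorphism $\Phi:\A_f\to\A_g$ is linear in the generators under two hypotheses: $\Phi$ is completely isometric, and its dual map fixes the origin. In this paper we drop both hypotheses. We prove in Theorem \ref{Main} that, after the generators are rescaled, every algebra isomorphism between domain algebras is given by
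\[
\Phi(X_i)=u\,(L\circ\Theta_t\circ L')(X_i)\,u^{-1}.
\]
Here $L$ and $L'$ are linear isomorphisms, $u$ is an invertible free power series, and $\Theta_t$ is a substitution
\[
X_j\mapsto (X_j\cosh t+\sinh t)J,\qquad X_k\mapsto J^{p_k}X_kJ^{q_k}\quad(k\neq j),
\]
with $J=(\cosh t+X_j\sinh t)^{-1}$, $p_k>0$ and $q_k\geq0$. All these substitutions occur. If $\Phi$ is isometric, then one can take $u=1$. Moreover, a nonlinear isometric isomorphism with source $\A_f$ exists exactly when
\begin{equation}\label{ThullenSymbol}
1-f=(1-X_j)^{s}\Big(1-h\big(\big((1-X_j)^{-p_k}X_k(1-X_j)^{-q_k}\big)_{k\neq j}\big)\Big)
\end{equation}
for some $j$, some symbol $h$ in the other variables, and some $0<s\leq1$, $p_k\geq s$, $q_k\geq0$. This is a noncommutative counterpart of the theorems of Thullen \cite{Th} and Sunada \cite{Su} on Reinhardt domains.

For a polynomial symbol of degree at least two, it follows that every isometric isomorphism is linear. We also prove that, for polynomial symbols, $u$ can be taken invertible in the Hardy algebra, and that every algebra isomorphism fixes the origin unless $\A_f$ is isomorphic to the noncommutative disk algebra $\A_n$.

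The closest earlier results are the following. Popescu \cite{Po2} identified completely isometric isomorphisms with free biholomorphic maps and characterized those fixing the origin. Arias and Latr\'emoli\`ere \cite{AL2} showed that completely isometric isomorphisms fix the origin when the symbols are polynomials whose scalar domains are not balls. In \cite{AL3} they completed the classification for polynomial symbols by trading a given isomorphism for one that fixes the origin, a method which does not describe the given map. For $\A_n$ and its Hardy algebra, the automorphisms coming from the ball are treated in \cite{DP,Po2}. For $n=1$, Equality (\ref{ThullenSymbol}) gives the kernels $(1-z\bar w)^{-s}$, in agreement with Hartz \cite[Section 4]{Ha}.

Isomorphisms that are not isometric have been studied for varieties in operator balls \cite{SSS,SSSS}. Salomon, Shalit and Shamovich \cite{SSS} proved a Cartan uniqueness theorem up to similarity on the row ball. Shamovich \cite{Sh} then showed that on any operator ball the similarities can be assembled into one noncommutative function, and that the quasi-inner automorphisms of Davidson and Pitts \cite{DP} are inner. Our Proposition \ref{Origin} is the counterpart of these results for domain algebras. Most of our work concerns isomorphisms that move the origin.

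The paper has three further sections. The first collects background. The second proves the main theorem, by letting a Lie group of biholomorphic maps act on the algebra, or on its traces, and computing the generators of this action. The last treats polynomial symbols and examples.

Throughout, an isomorphism is a bijective homomorphism of complex algebras, with no continuity assumed. We write $\rho$ for the spectral radius, and we define $c_m(s)$ by $(1-z)^{-s}=\sum_m c_m(s)z^m$.

As test examples, the reader may keep in mind
\begin{equation}\label{Test}
f_1=X_1+(1-X_1)^{-1}X_2,\qquad f_2=X_1+X_2(1-X_1)^{-1},\qquad f_3=\tfrac12(f_1+f_2).
\end{equation}
All three have the Thullen domain $|z_1|^2+|z_2|<1$ as their scalar domain. We shall see that the first two algebras have isometric automorphisms moving the origin, while every automorphism of the third fixes it.

\section{Background}

\subsection{Domain Algebras as Algebras of Series}

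Let $\Ser$ be the algebra of formal series $x=\sum x_\alpha X_\alpha$ in free variables $X_1,\dots,X_n$, where $\alpha$ runs over the words in $1,\dots,n$, and let $\Pol$ be the subalgebra of polynomials. The homogeneous part of $x$ of degree $m$ is denoted by $[x]_m$.

A \emph{symbol} is a series $f=\sum a_\alpha X_\alpha$ with $a_\emptyset=0$, with $a_i>0$ for each letter $i$, and with $0\leq a_\alpha\leq C^{|\alpha|}$ for some $C$. Its \emph{weights} are defined by $(1-f)^{-1}=\sum b_\alpha X_\alpha$. They are positive, grow at most exponentially, and satisfy
\begin{equation}\label{Weights}
b_{\alpha\beta}\geq b_\alpha b_\beta,\qquad b_\alpha=\sum_{\beta\gamma=\alpha}b_\beta a_\gamma\quad(\alpha\neq\emptyset).
\end{equation}
Let $\HH_f$ be the Hilbert space of series with $\|x\|_2^2=\sum|x_\alpha|^2/b_\alpha<\infty$. In the orthonormal basis $\sqrt{b_\alpha}X_\alpha$, left multiplication by $X_i$ is Popescu's weighted shift $W_i^f$. The \emph{Hardy algebra} $F_f^\infty$ consists of the series that act boundedly on $\HH_f$ by left multiplication, with the operator norm $\|x\|\geq\|x\|_2$. The \emph{domain algebra} $\A_f=\A(\mathcal D_f)$ is the closure of $\Pol$ in $F^\infty_f$. The symbol $X_1+\dots+X_n$ gives $\A_n$.

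The torus $\T^n$ acts strongly continuously on $\A_f$ by the isometric automorphisms $\tau_\zeta:X_i\mapsto\zeta_iX_i$. In particular $x$ is the norm limit of $\sum r^m[x]_m$ as $r\to1^-$.

Let $\mathcal D_f(\C^d)$ be the set of tuples $T$ of $d\times d$ matrices with $\sum a_\alpha T_\alpha T_\alpha^*\leq1$. Popescu \cite{Po1} proved that $X_i\mapsto T_i$ extends to a unital completely contractive representation $x\mapsto x(T)$ of $\A_f$ if and only if $T\in\mathcal D_f(\C^d)$. Thus $\mathcal D_f(\C)$ is the character space. Its interior $\D_f$, the \emph{scalar domain}, is a bounded complete Reinhardt domain containing $0$.

\begin{lemma}\label{Basic}
Let $f$ be a symbol.
\begin{enumerate}
\item If $x\in\HH_f$ and no word in the support of $x$ is a proper prefix of another, then $x\in\A_f$ and $\|x\|=\|x\|_2$.
\item Every nonzero $x\in\A_f$ has $\rho(x)>0$. Every isomorphism between domain algebras is bounded.
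\item Let $\lambda\in\D_f$, and let $\ell$ be a linear functional on $\Pol$ that vanishes on the products $(X-\lambda)_\alpha$ for all long enough $\alpha$. Then there are $C$ and $r<1$ such that $|\ell(y)|\leq Cr^N\|y\|_2$ for all $N$ and all homogeneous $y$ of degree $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators $X_\alpha$ involved have orthogonal ranges, and $\|X_\alpha\|=b_\alpha^{-1/2}$ by (\ref{Weights}).

(2) Let $\alpha$ be a shortest word in the support of $x$. The coefficient of $\alpha^N$ in $x^N$ is $x_\alpha^N$, so $\|x^N\|\geq|x_\alpha|^Nb_{\alpha^N}^{-1/2}$ and $\rho(x)>0$. Thus domain algebras are semisimple, and Johnson's theorem on the uniqueness of the complete norm \cite{Jo} applies.

(3) By linearity we may assume that $\ell(y)$ is the coefficient of a fixed word $\beta$ in $y(\lambda+X)$. Using matrix units of size $|\beta|+1$, put $T_i=\lambda_i+\varepsilon\sum_{l:\beta_l=i}E_{l,l+1}$. The upper right entry of $y(T)$ is $\varepsilon^{|\beta|}\ell(y)$. For small $\varepsilon>0$ and $r<1$ close to $1$, the point $((|\lambda_i|+\varepsilon)/r)_i$ lies in $\D_f$. Then $T/r\in\mathcal D_f(\C^{|\beta|+1})$, and $\|y(T)\|\leq r^N\|y\|=r^N\|y\|_2$.
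\end{proof}

\subsection{Dual Maps}

An isomorphism $\Phi:\A_f\to\A_g$ induces a homeomorphism $\widehat\Phi(\lambda)=(\Phi(X_i)(\lambda))_i$ from $\mathcal D_g(\C)$ onto $\mathcal D_f(\C)$, and $\widehat\Phi$ is a uniform limit of polynomial maps. As in \cite[Theorem 3.7]{AL1}, invariance of domain shows that $f$ and $g$ have the same number of variables and that $\widehat\Phi:\D_g\to\D_f$ is biholomorphic. We say that $\Phi$ \emph{fixes the origin} if $\widehat\Phi(0)=0$, and that $\Phi$ is \emph{linear} if each $\Phi(X_i)$ is a linear combination of $X_1,\dots,X_n$.

Positive multiples of the generators of $\A_f$ are the generators for a rescaled symbol \cite[Lemma 4.4]{AL1}. So we lose nothing by assuming that $f$ is \emph{normalized}, meaning that $\rho(X_i)=1$ for all $i$. Then $\sum_N b_{i^N}r^N=\sum_Nf(re_i)^N$ converges for $0\leq r<1$. Since characters are dominated by $\rho$, it follows that $\mathcal D_f(\C)$ meets each coordinate axis in the closed unit disk.

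\begin{problem}
What is the form of an arbitrary isomorphism $\A_f\to\A_g$, and when can it move the origin?
\end{problem}

\section{The form of an isomorphism}

\subsection{Isomorphisms that Fix the Origin}

A \emph{cyclic word} is the class $[\alpha]$ of a word under rotation. For $x\in\Ser$ let $x^\natural=\sum x_\alpha[\alpha]$, a formal series of cyclic words. Note that $(xy)^\natural=(yx)^\natural$. For $x\in\A_f$ set
\[
\|x\|_\natural=\sup_\pi\frac{|\tr\pi(x)|}{\dim\pi},
\]
where $\pi$ runs over all bounded unital finite dimensional representations. This seminorm is at most $\rho(x)$, and every isomorphism preserves it.

\begin{lemma}\label{Trace}
Each coefficient of $x^\natural$ is continuous for $\|\cdot\|_\natural$, and $\|x\|_\natural=0$ if and only if $x^\natural=0$.
\end{lemma}

\begin{proof}
Averaging over the circle gives $\|[x]_m\|_\natural\leq\|x\|_\natural$. For $|\alpha|=m\geq1$, put $T_i=\varepsilon\sum_{l:\alpha_l=i}E_{l,l+1}$, with indices modulo $m$. For small $\varepsilon$ we have $T\in\mathcal D_f(\C^m)$, and $\tr\,[x]_m(T)$ is a fixed positive multiple of the coefficient of $[\alpha]$ in $x^\natural$. Conversely, if $x^\natural=0$ then each $[x]_m$ is a sum of commutators, so $\|x\|_\natural=0$.
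\end{proof}

The next lemma is a formal analogue of \cite[Theorem A]{Sh}. Conjugacy criteria in terms of cyclic words also appear in \cite{AKKN}.

\begin{lemma}\label{Inner}
Let $\Lambda:\Pol\to\Ser$ be a unital homomorphism with $\Lambda(y)^\natural=y^\natural$ for all $y$. Then there is $u\in\Ser$ with $u_\emptyset=1$ such that $\Lambda(y)=uyu^{-1}$ for all $y$.
\end{lemma}

\begin{proof}
For $n=1$ take $u=1$, so let $n\geq2$. The hypothesis shows that $\Lambda(X_i)-X_i$ has no terms of degree below two. Suppose that $\Lambda(X_i)=X_i+\delta(X_i)+\cdots$, where $\delta(X_i)$ is homogeneous of degree $m+1\geq2$ and the dots have higher degree. Extend $\delta$ to a derivation of $\Pol$. Then $\delta(y)^\natural=0$ for all $y$.

It suffices to find $v$, homogeneous of degree $m$, with $\delta(X_i)=vX_i-X_iv$. Indeed, $(1+v)^{-1}\Lambda(\cdot)(1+v)$ then agrees with the identity to one more order, and induction produces $u=(1+v_1)(1+v_2)\cdots$.

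Take $N>m+1$, $\alpha=1^N2$ and $\beta=12^N$. If $|\gamma|\leq m+1$, the cyclic word $[\alpha\beta\gamma]$ has just one maximal run of at least $N$ ones, and just one of at least $N$ twos. So $\alpha$ and $\beta$ each occur in it exactly once. Hence, for any $x$, its coefficient in $(X_\alpha x)^\natural$ is $x_{\beta\gamma}$, and its coefficient in $(X_\beta x)^\natural$ is $x_{\gamma\alpha}$. Define $v,v'$, homogeneous of degree $m$, by $v_\gamma=\delta(X_\alpha)_{\gamma\alpha}$ and $v'_\gamma=\delta(X_\beta)_{\beta\gamma}$. For $y\in\{1,X_1,\dots,X_n\}$ we have
\[
0=\delta(X_\alpha X_\beta y)^\natural=\big(X_\beta\, y\,\delta(X_\alpha)+X_\alpha\,\delta(X_\beta)\,y+X_\alpha X_\beta\,\delta(y)\big)^\natural .
\]
The coefficients of the $[\alpha\beta\gamma]$ give $yv+v'y+\delta(y)=0$. Taking $y=1$ gives $v'=-v$, and then $y=X_i$ gives the required identity.
\end{proof}

\begin{proposition}\label{Origin}
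Let $\Phi:\A_f\to\A_g$ be an isomorphism fixing the origin. There are a linear isomorphism $L:\A_f\to\A_g$ and an invertible $u\in\Ser$ such that $\Phi(x)=uL(x)u^{-1}$ for all $x$. In particular $\widehat\Phi=\widehat L$ on $\D_g$. Moreover:
\begin{enumerate}
\item if $\Phi$ is isometric, then $\Phi=L$;
\item if the weights of $f$ satisfy $b_{\alpha\beta}\leq Cb_\alpha b_\beta$ for some $C$, then we can take $u,u^{-1}\in F_g^\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The series $\Phi(X_i)$ have no constant term. Since coefficients are continuous, $\Phi$ acts on all of $\A_f$ by formal substitution, and so does $\Phi^{-1}$. Let $L$ be the substitution $X_i\mapsto[\Phi(X_i)]_1$ on $\Ser$. Its inverse is obtained in the same way from $\Phi^{-1}$. For $y$ homogeneous of degree $m$ we have $L(y)=[\Phi(y)]_m$, so $\|L(y)\|_2\leq\|\Phi\|\|y\|_2$. Thus $L:\HH_f\to\HH_g$ is bounded and invertible. Being multiplicative, it carries $F^\infty_f$ onto $F^\infty_g$ and $\A_f$ onto $\A_g$.

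If $\Phi$ is isometric, then $L$ and $L^{-1}$ are contractions of Hilbert spaces, so $L$ is unitary. Then $\|[\Phi(X_i)]_1\|_2=\|X_i\|\geq\|\Phi(X_i)\|_2$, which proves (1).

In general let $\Psi=L^{-1}\Phi$. It is unipotent modulo the terms of degree above any given $m$. So for $y\in\Pol$, each coefficient of $\Psi^N(y)^\natural$ is a polynomial in $N$. By Lemma \ref{Trace} this polynomial is bounded, hence constant. (This is Cartan's iteration argument; compare \cite{SSS}.) Lemma \ref{Inner} gives $v$ with $v_\emptyset=1$ and $\Psi(x)=vxv^{-1}$, first on $\Pol$ and then on $\A_f$. Put $u=L(v)$.

For (2) we may assume $n\geq2$. Let $y\in\Pol$ and $\omega=1^N2$. If $|\gamma|\leq N$, then $\omega$ occurs in $\omega\gamma$ only as a prefix. So the coefficient of $\omega\gamma$ in $\Psi(X_\omega)y=vX_\omega v^{-1}y$ is $(v^{-1}y)_\gamma$, and
\[
\sum_{|\gamma|\leq N}\frac{|(v^{-1}y)_\gamma|^2}{Cb_\omega b_\gamma}\leq\|\Psi(X_\omega)y\|_2^2\leq\frac{\|\Psi\|^2\|y\|_2^2}{b_\omega}.
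\]
Cancel $b_\omega$ and let $N\to\infty$ to get $v^{-1}\in F_f^\infty$. The same argument for $\Psi^{-1}$ gives $v\in F_f^\infty$.
\end{proof}

\subsection{Thullen Substitutions}

For real $t$ let
\[
J_t(z)=(\cosh t+z\sinh t)^{-1},\qquad\mu_t(z)=(z\cosh t+\sinh t)J_t(z).
\]
Let $\mathcal O$ be the algebra of functions holomorphic near the closed unit disk. For $s\in\C$, define $C^s_t\varphi=J_t^s\cdot(\varphi\circ\mu_t)$ on $\mathcal O$, using principal powers. Since $\mu_{t+t'}=\mu_{t'}\circ\mu_t$ and $J_{t+t'}=(J_{t'}\circ\mu_t)J_t$, this is a one parameter group.

For $s>0$ let $\mathcal K_s$ be the Hilbert space with kernel $(1-z\bar w)^{-s}$, in which the $z^m$ are orthogonal and $\|z^m\|^2=1/c_m(s)$. The identity $1-\mu_t(z)\overline{\mu_t(w)}=J_t(z)\overline{J_t(w)}(1-z\bar w)$ shows that $C^s_t$ is unitary on $\mathcal K_s$.

Let $f$ be normalized and fix a letter $j$. Let $\B\subset\A_f$ be the algebra generated by $\Pol$ and the $\varphi(X_j)$, $\varphi\in\mathcal O$. It is spanned by the products
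\begin{equation}\label{Products}
\varphi_1(X_j)X_{k_1}\cdots\varphi_r(X_j)X_{k_r}\varphi_{r+1}(X_j),
\end{equation}
where $w=k_1\cdots k_r$ is a word without the letter $j$. In fact $\B$ is the direct sum over $w$ of the algebraic tensor powers $\mathcal O^{\otimes(r+1)}$, so the following definition makes sense.

\begin{definition}
The \emph{Thullen substitutions} at $j$ with exponents $p_k,q_k\in\C$ $(k\neq j)$ are the automorphisms $\Theta_t$ of $\B$ given by
\[
\Theta_t(\varphi(X_j))=(\varphi\circ\mu_t)(X_j),\qquad\Theta_t(X_k)=J_t(X_j)^{p_k}X_kJ_t(X_j)^{q_k}.
\]
\end{definition}

They form a one parameter group. For $x\in\B$ the map $t\mapsto\Theta_t(x)$ is differentiable in norm, and the generator is the derivation $\delta$ with $\delta(\varphi(X_j))=(1-X_j^2)\varphi'(X_j)$ and
\begin{equation}\label{Delta}
\delta(X_j)=1-X_j^2,\qquad\delta(X_k)=-p_kX_jX_k-q_kX_kX_j .
\end{equation}

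For a nonempty word $\alpha$, its \emph{growth rate} is $B(\alpha)=\lim_Nb_{\alpha^N}^{1/N}=\rho(X_\alpha)^{-2}$. It depends only on $[\alpha]$.

\begin{proposition}\label{Slots}
Suppose that for each $t$ there are an automorphism $\Psi_t$ of $\A_f$ and an invertible $u_t\in\Ser$ with $\Psi_t(x)=u_t\Theta_t(x)u_t^{-1}$ on $\B$. Then $q_k+p_l$ is real and positive for all $k,l\neq j$. Moreover, for each nonempty word $w=k_1\cdots k_r$ without the letter $j$, and all $m_i\geq0$,
\begin{equation}\label{Growth}
B(j^{m_1}k_1\cdots j^{m_r}k_r)=B(w)\prod_{i=1}^rc_{m_i}(q_{k_{i-1}}+p_{k_i}),\qquad k_0=k_r.
\end{equation}
\end{proposition}

\begin{proof}
Fix $w$ and write $s_i=q_{k_{i-1}}+p_{k_i}$. For $\varphi_1,\dots,\varphi_r\in\mathcal O$ put
\[
x=\varphi_1(X_j)X_{k_1}\cdots\varphi_r(X_j)X_{k_r},\qquad\sigma(\varphi_1,\dots,\varphi_r)=\rho(x).
\]
Lemma \ref{Basic}(1) applies to $x^N$, so $\rho(x)=\lim\|x^N\|_2^{1/N}$. Hence $\sigma$ depends only on the moduli of the Taylor coefficients of the $\varphi_i$, and
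\begin{equation}\label{Lower}
\sigma(\varphi_1,\dots,\varphi_r)\geq\rho(X_w)\prod|\varphi_i(0)|.
\end{equation}

We claim that $\sigma$ is unchanged when all the $\varphi_i$ are replaced by $C^{s_i}_t\varphi_i$. We may assume $x\neq0$. Let $\tilde x$ be the new product. Then $\Theta_t(x)=J_t(X_j)^{-q_{k_r}}\tilde xJ_t(X_j)^{q_{k_r}}$, so $\Psi_t(x^N)=v\tilde x^Nv^{-1}$ for some $v$ with $v_\emptyset=1$. Write $C_t^{s_1}\varphi_1=z^d\psi$ with $\psi(0)\neq0$, and $\tilde x^N=\psi(X_j)y_N$. Each word in the support of $y_N$ begins with $j^dk_1$, ends with $k_r$, and has exactly $rN$ letters other than $j$. None of these words occurs as a proper block of another. So on them the coefficients of $v\psi(X_j)y_Nv^{-1}$ are those of $\psi(0)y_N$. Therefore
\[
\|\tilde x^N\|_2\leq\|\psi(X_j)\|\,\|y_N\|_2\leq\|\psi(X_j)\|\,|\psi(0)|^{-1}\|\Psi_t(x^N)\|,
\]
and $\rho(\tilde x)\leq\rho(x)$. Using $-t$ gives the opposite inequality, and the claim follows.

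Now fix all the functions but the $i$th, write $\nu(\varphi)$ for the resulting value of $\sigma$, and put $s=s_i$. Let $D$ multiply one Taylor coefficient by a unimodular number. Apply the claim with $-t$, then $D$ in the $i$th place, then the claim with $t$. The other functions return to their initial values. Thus
\begin{equation}\label{Invariance}
\nu\text{ is invariant under }D\text{ and under }C_t^sDC^s_{-t}.
\end{equation}

To prove positivity take $w=kl$, $\varphi_1=1$ and $i=2$, so that $s=q_k+p_l$. Let $t\neq0$, let $P\varphi=\varphi(0)$, and let
\[
P_t\varphi=C^s_tPC^s_{-t}\varphi=(\cosh t)^{-s}\varphi(-\tanh t)J_t^s,\qquad R=(1-2P)(1-2P_t).
\]
By (\ref{Lower}) and (\ref{Invariance}), the sequence $(R^N\varphi)(0)$, $N\in\mathbb Z$, is bounded for every $\varphi$. If $s=0$ then $R^Nz=z-2N\tanh t$, which is impossible. So $s\neq0$, and $1,J_t^s$ span a plane invariant under $R$. On this plane $R$ has determinant $1$ and trace $\theta=4(\cosh t)^{-2s}-2$. Hence $d_N=(R^N1)(0)$ is a nonzero bounded solution on $\mathbb Z$ of $d_{N+1}+d_{N-1}=\theta d_N$, which forces $\theta\in[-2,2]$. Thus $(\cosh t)^{-2s}\in[0,1]$ for all $t$, and $s>0$.

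Return to general $w$ and $i$. We can now use the inner product of $\mathcal K_s$. For $m\geq0$ and $t\neq0$, the unit vectors $e=c_m(s)^{1/2}z^m$ and $e'=C_t^s1$ are neither parallel nor orthogonal. By (\ref{Invariance}), $\nu$ is invariant under $1+(\zeta-1)\langle\cdot,e\rangle e$ and $1+(\zeta-1)\langle\cdot,e'\rangle e'$ for $|\zeta|=1$. The complex lines in the span of $e,e'$ form a sphere, on which these maps are the rotations about two distinct axes. They generate a transitive group. As $\nu(c\varphi)=|c|\nu(\varphi)$, we get $\nu(e)=\nu(e')$. The right side does not depend on $m$, so $\nu(z^m)=c_m(s)^{-1/2}\nu(1)$. Applying this in each place gives (\ref{Growth}).
\end{proof}

\subsection{Isometric Isomorphisms}

For $\lambda\in\D_f$ let $K_\lambda=\sum b_\alpha\overline{\lambda_\alpha}X_\alpha$, which represents evaluation at $\lambda$. By Lemma \ref{Basic}(3) its homogeneous parts decay geometrically. So do those of $K_\lambda^{-1}=1-\sum a_\alpha\overline{\lambda_\alpha}X_\alpha$, as $a_\alpha\leq b_\alpha$. Thus $K_\lambda$ is invertible in $\A_f$. The next lemma is a free version of the fact that extremal functions in complete Pick spaces are contractive multipliers (see \cite{MT}).

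\begin{lemma}\label{Extremal}
If $x\in\A_f$ and $x^*xK_\lambda=cK_\lambda$, then $\|x\|^2=c$.
\end{lemma}

\begin{proof}
Let $R_\gamma$ be right multiplication by $X_\gamma$. It commutes with $x$, and $R_\gamma^*K_\lambda=\overline{\lambda_\gamma}K_\lambda$. By (\ref{Weights}), $\sum a_\gamma R_\gamma R_\gamma^*$ is the projection onto the series without constant term. The form $F(\xi)=c\|\xi\|_2^2-\|x\xi\|_2^2$ does not change when a multiple of $K_\lambda$ is added to $\xi$. For $\xi\in\Pol$ put $\eta=\xi-\xi_\emptyset K_\lambda$. Then $\|\eta\|_2^2=\sum a_\gamma\|R_\gamma^*\eta\|_2^2$, while
\[
\|x\eta\|_2^2=\Big\|\sum a_\gamma R_\gamma xR_\gamma^*\eta\Big\|_2^2\leq\sum a_\gamma\|xR_\gamma^*\eta\|_2^2 .
\]
Hence $F(\xi)=F(\eta)\geq\sum a_\gamma F(R_\gamma^*\eta)=\sum a_\gamma F(R_\gamma^*\xi)$. Induction on the degree of $\xi$ gives $F(\xi)\geq0$. So $\|x\|^2\leq c$, and the reverse inequality is clear.
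\end{proof}

\begin{proposition}\label{Unitary}
Let $\Phi:\A_f\to\A_g$ be an isometric isomorphism, let $\lambda=\widehat\Phi^{-1}(0)$, and let $\kappa=K_\lambda/\|K_\lambda\|_2\in\HH_g$. Then $Uy=\Phi(y)\kappa$, $y\in\Pol$, extends to a unitary $\HH_f\to\HH_g$, and $\Phi(x)=UxU^*$.
\end{proposition}

\begin{proof}
Let $\I_m\subset\A_g$ be the closed span of the $(X-\lambda)_\alpha$ with $|\alpha|\geq m$. This is the closure of the $m$th power of the kernel of the character $\lambda$. So $\Phi^{-1}(\I_m)$ is the closed span of the $X_\alpha$ with $|\alpha|\geq m$. Let $\M_m$ be the closure of $\I_m$ in $\HH_g$.

Lemma \ref{Basic}(3) has two consequences. First, the homogeneous parts of a vector in $\M_m^\perp$ decay geometrically, so $\M_m^\perp\subset\A_g$. Second, a bounded functional on $\A_g$ that vanishes on $\I_m$ is bounded for $\|\cdot\|_2$. By the Hahn--Banach theorem, $\A_g\cap\M_m=\I_m$.

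Let $y$ be homogeneous of degree $m$, so that $\Phi(y)\in\I_m$. Let $\xi$ be the projection of $\Phi(y)\kappa$ onto $\M_{m+1}^\perp$, and put $x=\xi\kappa^{-1}\in\A_g$. Then $x-\Phi(y)\in\I_{m+1}$. It follows that $x\in\I_m$ and $[\Phi^{-1}(x)]_m=y$. For $\eta\in\I_1$ we have $\langle x^*x\kappa,\eta\rangle=\langle\xi,x\eta\rangle=0$. So $x^*x\kappa$ lies in $\M_1^\perp=\C\kappa$, and Lemma \ref{Extremal} gives $\|x\|=\|\xi\|_2$. Therefore
\[
\|y\|_2\leq\|\Phi^{-1}(x)\|=\|\xi\|_2\leq\|\Phi(y)\kappa\|_2\leq\|y\|=\|y\|_2 .
\]
Hence $Uy=\xi$ lies in $\M_m\ominus\M_{m+1}$ and has norm $\|y\|_2$. Thus $U$ is isometric. Its range is dense because $\kappa$ is invertible in $\A_g$, and clearly $UX_i=\Phi(X_i)U$.
\end{proof}

\begin{definition}
We call $f$ a \emph{Thullen symbol} at $j$, with exponents $p_k,q_k$, if (\ref{ThullenSymbol}) holds with $0<s\leq1$, $p_k\geq s$, $q_k\geq0$, and $h$ a symbol in the $X_k$, $k\neq j$ (with $h=0$ if $n=1$).
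\end{definition}

Every such choice of data defines a symbol. Indeed, the series $1-(1-z)^s$, $(1-z)^{s-p_k}$, $(1-z)^{-p_k}$ and $(1-z)^{-q_k}$ have nonnegative coefficients of at most polynomial growth. This symbol is normalized if $h$ is.

\begin{proposition}\label{Isometric}
Let $f$ be normalized. The Thullen substitutions at $j$ with exponents $p_k,q_k\in\C$ all extend to isometric automorphisms of $\A_f$ if and only if $f$ is a Thullen symbol at $j$ with these exponents.
\end{proposition}

\begin{proof}
In (\ref{ThullenSymbol}), $h$ must be the symbol obtained from $f$ by setting $X_j=0$. Taking inverses, we see that (\ref{ThullenSymbol}) is equivalent to
\begin{equation}\label{ThullenWeights}
b_\alpha=b_w\prod_{i=1}^{r+1}c_{m_i}(s_i),\qquad\alpha=j^{m_1}k_1\cdots j^{m_r}k_rj^{m_{r+1}},
\end{equation}
for all $m_i\geq0$ and all words $w=k_1\cdots k_r$ without the letter $j$. Here $s_i=q_{k_{i-1}}+p_{k_i}$, now with the conventions $q_{k_0}=0$ and $p_{k_{r+1}}=s$.

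Let $f$ be a Thullen symbol. By (\ref{ThullenWeights}), the products (\ref{Products}) identify $\HH_f$ with the orthogonal sum over $w$ of the spaces $\mathcal K_{s_1}\otimes\dots\otimes\mathcal K_{s_{r+1}}$, with norms scaled by $b_w^{-1/2}$. The map $U_tx=\Theta_t(x)J_t(X_j)^s$ acts on each summand as $C_t^{s_1}\otimes\dots\otimes C_t^{s_{r+1}}$. So it is unitary, and $U_txU_t^*=\Theta_t(x)$ on the dense subalgebra $\B$ of $\A_f$.

Conversely, suppose that the $\Theta_t$ extend isometrically. In Proposition \ref{Unitary} we then have $\lambda=-(\tanh t)e_j$ and $\kappa=1-tsX_j+O(t^2)$, where $s=b_j>0$. Differentiating at $t=0$ shows that $y\mapsto\delta(y)-syX_j$ is skew-symmetric on $\Pol\subset\HH_f$. Let $\alpha'$ be obtained from $\alpha$ by increasing $m_i$ by one. By (\ref{Delta}), the coefficient of $X_{\alpha'}$ in the image of $X_\alpha$ is $-(m_i+s_i)$, and the coefficient of $X_\alpha$ in the image of $X_{\alpha'}$ is $m_i+1$. Therefore
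\[
\frac{m_i+s_i}{b_{\alpha'}}=\frac{m_i+1}{b_\alpha}.
\]
This gives (\ref{ThullenWeights}), and so (\ref{ThullenSymbol}). Finally, (\ref{ThullenSymbol}) yields $a_{jj}=s(1-s)/2$, $a_{jk}=a_k(p_k-s)$ and $a_{kj}=a_kq_k$. These coefficients are nonnegative, which gives the required inequalities.
\end{proof}

\subsection{The Main Theorem}

We use two classical facts about a bounded circular domain $D\subset\C^n$ containing $0$. First, by a theorem of H. Cartan \cite[Chapter 9]{Na}, $\operatorname{Aut}(D)$ is a real Lie group whose Lie algebra consists of the complete holomorphic vector fields. Second, the values of these fields at $0$ form a complex subspace, and each such field has the form
\begin{equation}\label{Fields}
V(z)=v+Az-Q_v(z).
\end{equation}
Here $A$ is linear, and $Q_v$ is a homogeneous quadratic map which depends only on $v=V(0)$ and is conjugate linear in $v$ (see \cite{BKU}).

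\begin{theorem}\label{Main}
Let $f,g$ be symbols, with $f$ normalized, and let $\Phi:\A_f\to\A_g$ be an algebra isomorphism. There are a linear automorphism $L'$ of $\A_f$, a linear isomorphism $L:\A_f\to\A_g$, a Thullen substitution $\Theta_t$ at some letter $j$ with real exponents $p_k>0$, $q_k\geq0$, and an invertible $u\in\Ser$, such that
\begin{equation}\label{Form}
\Phi(X_i)=u\,(L\circ\Theta_t\circ L')(X_i)\,u^{-1},\qquad i=1,\dots,n.
\end{equation}
They can be chosen so that the following hold.
\begin{enumerate}
\item We have $t=0$ if and only if $\Phi$ fixes the origin. If $t\neq0$, then the growth rates of $f$ satisfy (\ref{Growth}).
\item If $\Phi$ is isometric, then $u=1$, and $L$, $\Theta_t$, $L'$ are unitarily implemented isomorphisms. If also $t\neq0$, then $f$ is a Thullen symbol at $j$ with exponents $p_k,q_k$.
\end{enumerate}
Consequently, every isometric isomorphism from $\A_f$ onto a domain algebra is linear if and only if $f$ is not a Thullen symbol.
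\end{theorem}

\begin{proof}
We treat two cases together. In the \emph{general case}, all isomorphisms are called admissible, and $\X$ is the Hausdorff completion of $(\A_f,\|\cdot\|_\natural)$. In the \emph{isometric case}, only the isometric ones are admissible, and $\X=\A_f$. An element of $\X$ has coefficients, indexed by cyclic words in the first case and by words in the second. They determine the element, by Lemma \ref{Trace} and Abel summation.

Let $\Gamma\subset\operatorname{Aut}(\D_f)$ be the group of dual maps of admissible automorphisms. An admissible automorphism $\Psi$ induces an isometry of $\X$, which by Proposition \ref{Origin} is the identity when $\widehat\Psi$ is the identity on $\D_f$. We may therefore denote it by $\Pi(\widehat\Psi)$. This is a right action of $\Gamma$ on $\X$.

\medskip
\emph{Step 1: a Lie group acting on $\X$.} Consider the one parameter groups
\begin{equation}\label{Groups}
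t\mapsto\Xi^{-1}\tau_{\zeta(t)}\Xi,
\end{equation}
where $\Xi$ is an admissible isomorphism from $\A_f$ onto any domain algebra and $\zeta(t)$ is a one parameter subgroup of $\T^n$. Let $\g$ be the real span of the vector fields generating their dual groups. It is invariant under $\Gamma$, which contains these dual groups, so $\g$ is a Lie algebra. Let $G$ be the corresponding connected Lie subgroup of $\operatorname{Aut}(\D_f)$, with its own Lie topology. It contains $\T^n$.

Choose a basis $Y_1,\dots,Y_d$ of $\g$ among the generators above. The products $\exp(t_1Y_1)\cdots\exp(t_dY_d)$ give a chart of $G$ at the identity. Hence $G\subset\Gamma$. Since the groups (\ref{Groups}) act on $\X$ isometrically and strongly continuously, $\Pi$ is strongly continuous on $G$.

The smooth vectors for $G$ are dense in $\X$. They are preserved by the projections $x\mapsto[x]_m$, which are averages over a circle in $G$. These projections have finite rank, so every polynomial is a smooth vector. Thus, for $y\in\Pol$,
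\[
d\Pi(V)y=\frac{d}{dt}\Big|_{t=0}\Pi(\exp tV)y
\]
exists in the norm of $\X$ and is real linear in $V\in\g$.

We claim that for each $V\in\g$ there is a derivation $\delta_V:\Pol\to\Ser$ such that $d\Pi(V)y$ has the coefficients of $\delta_V(y)$ (of $\delta_V(y)^\natural$ in the general case). By linearity it is enough to consider the groups (\ref{Groups}), and to show that each coefficient of $\Xi^{-1}\tau_{\zeta(t)}\Xi(y)$ is differentiable in $t$. Put $\lambda=\widehat\Xi^{-1}(0)$. The series $\Xi^{-1}(X_i-\lambda_i)$ have no constant term, so Lemma \ref{Basic}(3) applies to $\ell(x)=\Xi^{-1}(x)_\alpha$. Hence $\ell(\tau_{\zeta(t)}x)=\sum_N\ell(\tau_{\zeta(t)}[x]_N)$, and the derivative of the $N$th term is $O(Nr^N)$ uniformly in $t$. This proves the claim.

\medskip
\emph{Step 2: the vector fields.} By torus invariance, the values at $0$ of the fields in $\g$ form a coordinate subspace $\C^I$, with $I\subset\{1,\dots,n\}$. Invariance under $z\mapsto-z$ shows that, for $V\in\g$ as in (\ref{Fields}), both $Az$ and $V_v=v-Q_v$ belong to $\g$. An element $\zeta\in\T^n$ carries $V_v$ to $V_{\zeta v}$. Since $Q_v$ is conjugate linear in $v$, this forces, for $j\in I$,
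\[
V_{e_j}(z)=e_j-(r_{j1}z_jz_1,\dots,r_{jn}z_jz_n)
\]
with constants $r_{jk}$. The flow of this field preserves the $j$th axis in $\D_f$. It consists of dual maps, which are holomorphic on the whole open unit disk of that axis. By the identity theorem they restrict to automorphisms of this disk. Their generator is $1-r_{jj}z^2$, so $r_{jj}=1$.

\medskip
\emph{Step 3: the flow of $V_{e_j}$ comes from Thullen substitutions.} Fix $j\in I$. On $\Pol$ we have
\[
\tau_\zeta^{-1}\,d\Pi(V_{e_j})\,\tau_\zeta=d\Pi(V_{\zeta_je_j}),
\]
and the right side is real linear in $\zeta_j$. So $d\Pi(V_{e_j})$ changes multidegrees only by $\pm e_j$. We may therefore replace the derivation of Step 1 by the sum $\delta$ of its components of multidegree $\pm e_j$, which is again a derivation. Necessarily
\[
\delta(X_j)=c-c'X_j^2,\qquad\delta(X_k)=-p_kX_jX_k-q_kX_kX_j\quad(k\neq j)
\]
for some complex constants. Evaluation at a point $z\in\D_f$ is continuous on $\X$, and it gives $(\delta(X_k)(z))_k=V_{e_j}(z)$. Hence $c=c'=1$ and $p_k+q_k=r_{jk}$.

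Let $\Theta_t$ be the Thullen substitutions with these exponents. Their generator (\ref{Delta}) agrees on $\Pol$ with the generator of $\Pi(\exp tV_{e_j})$. The latter is a closed operator, so Taylor approximation in (\ref{Products}) extends the agreement to $\B$. For $x\in\B$, the function $\Pi(\exp tV_{e_j})\Theta_{-t}(x)$ therefore has derivative zero. Choose admissible automorphisms $\Psi_t$ with $\widehat{\Psi_t}=\exp tV_{e_j}$. We have shown that
\[
\Psi_t\Theta_{-t}(x)=x\quad\text{in }\X,\qquad x\in\B .
\]
In the isometric case this says $\Psi_t=\Theta_t$ on $\B$. By Proposition \ref{Isometric}, $f$ is then a Thullen symbol at $j$ with exponents $p_k,q_k$.

In the general case, Lemmas \ref{Trace} and \ref{Inner} give $u_t$ with $\Psi_t\Theta_{-t}(x)=u_txu_t^{-1}$ on $\Pol$, and so on $\B$ by Taylor approximation. Thus in both cases
\begin{equation}\label{Lift}
\Psi_t(x)=u_t\Theta_t(x)u_t^{-1},\qquad x\in\B .
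\end{equation}
Proposition \ref{Slots} now gives (\ref{Growth}) and $q_k+p_l>0$. In particular $r_{jk}>0$ for all $k$.

\medskip
\emph{Step 4: the position of $\widehat\Phi(0)$.} Let $j,k\in I$ be distinct. By (\ref{Fields}), the cubic part of $[V_{e_j},V_{e_k}]$ vanishes. Up to sign, its $k$th component is $r_{jk}(1-r_{kj})z_jz_k^2$. So $r_{kj}=1$, and
\[
V_v(z)=v-\langle z,v\rangle z\qquad(v,z\in\C^I).
\]
A linear field $A\in\g$ preserves $\C^I$, because $[A,V_v](0)=\pm Av$. Hence all fields in $\g$ are tangent to $\C^I$, and the orbit $G\cdot0$ lies in $\C^I$.

The brackets $[V_v,V_{v'}]$ are odd, hence linear. Modulo real multiples of the field $iz\in\g$, they restrict on $\C^I$ to $\pm(\langle z,v\rangle v'-\langle z,v'\rangle v)$. These maps span the skew-adjoint operators on $\C^I$. So every unitary of $\C^I$ is the restriction of a linear map in $G$.

Put $\lambda=\widehat\Phi(0)$ and $\lambda'=\widehat\Phi^{-1}(0)$. Taking $\Xi=\Phi$ in (\ref{Groups}) shows that $\widehat\Phi(\zeta\lambda')\in G\cdot0$ for all scalars $|\zeta|=1$. The mean value over this circle is $\lambda$, so $\lambda\in\C^I$.

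\medskip
\emph{Step 5: the factorization.} If $\lambda=0$, use Proposition \ref{Origin} and take $t=0$. Otherwise pick $j\in I$. By Step 4 there is a linear $M\in G$ with $M^{-1}\lambda=|\lambda|e_j$. This point lies in $\D_f$, so $|\lambda|=\tanh t$ for some $t>0$. Hence $\lambda=M\widehat{\Psi_t}(0)$.

By Proposition \ref{Origin}, $M$ is the dual map of an admissible linear automorphism $L'$. The admissible isomorphism $\Phi(L')^{-1}\Psi_t^{-1}$ fixes the origin, so it equals $u_0L(\cdot)u_0^{-1}$ with $L$ linear. Together with (\ref{Lift}) this gives (\ref{Form}), where $u=u_0L(u_t)$.

In the isometric case $u_0=u_t=1$, and (2) follows from Step 3 and Proposition \ref{Unitary}. In the general case it remains to adjust the exponents when $n\geq2$. All the $q_k+p_l$ are positive, so the $q_k$ have a common imaginary part. Let $c$ be a $q_k$ of least real part. The exponents $p_k+c$ are positive and the $q_k-c$ are nonnegative. They define the substitution $J_t(X_j)^c\,\Theta_t(\cdot)\,J_t(X_j)^{-c}$, and the extra conjugation can be absorbed into $u$. This change does not affect (\ref{Growth}).

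The last sentence of the theorem follows from (2) and Proposition \ref{Isometric}.
\end{proof}

The range of exponents cannot be reduced. Given $p_k>0$ and $q_k\geq0$, choose $s>0$ small in (\ref{ThullenSymbol}) and apply Proposition \ref{Isometric}.

\section{Applications and Examples}

We first specialize Theorem \ref{Main} to polynomial symbols. We then return to the test examples, and finally show that for general symbols the series $u$ need not be a bounded multiplier.

\subsection{Polynomial Symbols}

\begin{theorem}\label{Polynomial}
Let $f$ be a normalized polynomial symbol and $g$ any symbol.
\begin{enumerate}
\item If $\deg f\geq2$, every isometric isomorphism $\A_f\to\A_g$ is linear.
\item The following are equivalent:
\begin{enumerate}
\item some isomorphism from $\A_f$ onto a domain algebra moves the origin;
\item the weights of $f$ are bounded above and bounded away from zero;
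\item $\A_f$ is isomorphic to $\A_n$.
\end{enumerate}
\item Every isomorphism $\A_f\to\A_g$ has a factorization (\ref{Form}) in which $u$ is invertible in $F^\infty_g$ and $\Theta_t$ extends to an automorphism of $\A_f$, with $p_k=1$ and $q_k=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $f$ is a Thullen symbol. Its terms in $X_j$ alone are $1-(1-X_j)^s$, so $s=1$. Its terms with one other letter $k$ are $a_k(1-X_j)^{1-p_k}X_k(1-X_j)^{-q_k}$, so $p_k=1$ and $q_k=0$. A word of length at least two in $h$ would then contribute infinitely many terms. Hence $\deg f=1$.

(2) The weight $b_{\alpha\beta}$ is a sum over the factorizations of $\alpha\beta$ into words from the support of $f$. Either there is a cut between $\alpha$ and $\beta$, or one factor $\gamma\gamma'$ straddles that point. By (\ref{Weights}) we get
\begin{equation}\label{Quasi}
b_\alpha b_\beta\leq b_{\alpha\beta}\leq Cb_\alpha b_\beta,\qquad C=1+\sum_{\gamma,\gamma'\neq\emptyset}\frac{a_{\gamma\gamma'}}{b_\gamma b_{\gamma'}}<\infty .
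\end{equation}
Consequently $b_\alpha\leq B(\alpha)\leq Cb_\alpha$.

Let $\Sigma$ be the finite set of proper prefixes of words in the support of $f$, including $\emptyset$. Define $\Sigma\times\Sigma$ matrices $A_i$ as follows: the $(\beta,\beta i)$ entry is $1$ when $\beta i\in\Sigma$, the $(\beta,\emptyset)$ entry is $a_{\beta i}$, and all other entries vanish. Then $(A_\alpha)_{\emptyset,\emptyset}=b_\alpha$. For $\beta,\gamma\in\Sigma$, choose $\gamma'\neq\emptyset$ with $a_{\gamma\gamma'}>0$. Then $(A_\alpha)_{\beta,\gamma}\,a_{\gamma\gamma'}\leq b_{\beta\alpha\gamma'}$. By (\ref{Quasi}), $\|A_\alpha\|$ is uniformly comparable to $b_\alpha$, so $B(\alpha)=\rho(A_\alpha)$.

Assume (a), and take $j$ and the exponents from Theorem \ref{Main}. Every cycle in the graph of $A_j$ passes through $\emptyset$, so $\det(1-zA_j)=1-\sum_ma_{j^m}z^m$. Since $\rho(A_j)=1$, we have $\sum_m a_{j^m}=1$. Since $a_j>0$, the only zero of this polynomial in the closed unit disk is a simple zero at $1$. Thus $A_j^m$ converges to a rank one idempotent $E$.

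We have $B(j^m)=1$, so $C^{-1}\leq b_{j^m}\leq1$. By (\ref{Quasi}), for fixed $w$ the left side of (\ref{Growth}) is bounded above and away from zero as the $m_i$ vary. As $c_m(s)$ is comparable to $m^{s-1}$, we conclude that $q_k+p_l=1$ for all $k,l\neq j$. So the left side of (\ref{Growth}) equals $B(w)$. Letting all $m_i\to\infty$ gives
\[
B(w)=\rho(EA_{k_1}\cdots EA_{k_r})=\prod_i\rho(EA_{k_i})=\prod_iB(k_i)=1.
\]
Here the second equality holds because $E$ has rank one, and the third is the case $r=1$ of the first. Every nonempty word is a power of $j$ or a rotation of a word in (\ref{Growth}). Hence $B\equiv1$ and $C^{-1}\leq b_\alpha\leq1$, which is (b).

If (b) holds, then $\HH_f$ is the full Fock space with an equivalent norm. So $\A_f=\A_n$ as algebras of series, which gives (c).

The symbol $X_1+\dots+X_n$ is a Thullen symbol with $s=p_k=1$ and $q_k=0$. For $t\neq0$, the dual map of the corresponding automorphism $\Theta_t$ of $\A_n$ has no fixed point in the open ball. Transporting it to $\A_f$ shows that (c) implies (a).

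(3) If $\Phi$ fixes the origin, apply (\ref{Quasi}) and Proposition \ref{Origin}(2). Otherwise $\A_f=\A_n$ as algebras of series, so the substitutions $\Theta_t$ with $p_k=1$, $q_k=0$ extend to automorphisms of $\A_f$. Take $j,t,L'$ from Theorem \ref{Main}. By (\ref{Form}), $\widehat\Phi(0)=\widehat{L'}((\tanh t)e_j)$, whatever the exponents. So $\Phi(L')^{-1}\Theta_{-t}$ fixes the origin, and Proposition \ref{Origin}(2) applies again.
\end{proof}

\begin{example}
The following normalized symbols appear in \cite{AL2}. Their scalar domain is the ball, which is the case excluded from the linearity theorem of that paper:
\[
f=\tfrac12(X_1+X_2)+\tfrac12(X_1+X_2)^2,\qquad g=\tfrac12(X_1+X_2+X_1^2+X_2^2)+X_1X_2 .
\]
The weights of $f$ are $\frac23+\frac13(-\frac12)^{|\alpha|}$. So all isometric automorphisms of $\A_f$ are linear, although some other automorphisms move the origin. For $g$ we have $b_{(12)^N}\geq(5/4)^N$, so every automorphism of $\A_g$ fixes the origin.
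\end{example}

\subsection{Three Algebras over One Thullen Domain}

The symbols (\ref{Test}) are normalized. The first two are Thullen symbols at $1$ with $s=1$ and $h=X_2$, and their exponents $(p_2,q_2)$ are $(2,0)$ and $(1,1)$. So they have isometric automorphisms moving the origin.

\begin{proposition}
Every isomorphism from $\A_{f_3}$ onto a domain algebra fixes the origin.
\end{proposition}

\begin{proof}
With $S=(1-X_1)^{-1}$ we have $(1-f_3)^{-1}=\sum_rS\big(\frac12(SX_2+X_2S)S\big)^r$. Record, for each $X_2$, the side on which its extra factor $S$ stands. Summing over these choices gives
\[
B(1^{m_1}2\cdots1^{m_r}2)=\rho(M_{m_1}\cdots M_{m_r}),\qquad M_m=\frac12\begin{bmatrix}c_m(2)&c_m(1)\\c_m(3)&c_m(2)\end{bmatrix}.
\]
In particular $B(12)=s_0$, where $s_0=1+\sqrt3/2$ lies strictly between $1$ and $2$. If (\ref{Growth}) held at $j=1$, we would have $B(1^m2)=c_m(s_0)$. But $B(1^m2)=\frac12(m+1+\sqrt{c_m(3)})$ grows linearly. If it held at $j=2$, we would have $B(2^m1)=c_m(s_0)\to\infty$. But $M_0$ is idempotent, so $B(2^m1)$ is constant for $m\geq2$. Theorem \ref{Main}(1) finishes the proof.
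\end{proof}

\subsection{An Unbounded Conjugating Series}

\begin{example}
Let $n=2$. For $\alpha\neq\emptyset$ put $\omega_\alpha=|\alpha|^{-4}$ if $\alpha$ is a power of the letter $1$, and $\omega_\alpha=|\alpha|^{-2}$ otherwise. There is $C$ such that $\sum\omega_\beta\omega_\gamma\leq C\omega_\alpha$, where the sum is over nonempty $\beta,\gamma$ with $\beta\gamma=\alpha$. So the weights of $f=(2C)^{-1}\sum\omega_\alpha X_\alpha$ satisfy $\omega_\alpha/(2C)\leq b_\alpha\leq\omega_\alpha/C$.

By the Cauchy--Schwarz inequality, multiplication is bounded on $\HH_f$, so $\A_f=F_f^\infty=\HH_f$. For the same reason, the larger space $\HH'$ of series with $\sum(1+|\alpha|)^2|x_\alpha|^2<\infty$ is a Banach algebra under an equivalent norm. The series $u=\exp\big(\sum_{m\geq1}m^{-2}X_1^m\big)$ is invertible in $\HH'$. Its coefficients are at least $m^{-2}$, so $u\notin\HH_f$.

Conjugation by $u^{\pm1}$ fixes the series in $X_1$ alone. It preserves the series supported on words containing the letter $2$, and on those the norms of $\HH_f$ and $\HH'$ are equivalent. Hence $x\mapsto uxu^{-1}$ is an automorphism of $\A_f$. In any factorization (\ref{Form}) of it, the terms of degree at most one force $t=0$ and $LL'=\mathrm{id}$. Since the center of $\Ser$ is $\C$, the conjugating series is a scalar multiple of $u$. Thus Theorem \ref{Polynomial}(3) fails for general symbols.
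\end{example}

One existence question is not settled here. When $f$ is neither a polynomial nor a Thullen symbol, (\ref{Growth}) is necessary for an isomorphism, which cannot then be isometric, to move the origin. We do not claim that it is sufficient.

\end{document}
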